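\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\K}{\mathbb K}
\newcommand{\g}{\mathfrak g}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title{A short proof of the equitable presentation of $U_q(\g)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Terwilliger's equitable presentation of
the quantum group of a symmetrizable Kac--Moody algebra. The $q$-Serre polynomial
$S(a,b)$ is an iterated $q$-commutator. If $x$ $q$-commutes suitably with $a$ and
$b$, then replacing $a$ by $a+x$ changes none of the steps of the iteration. This
observation replaces all the multiple-sum calculations of the original proof, and
it gives both directions of the isomorphism at once.
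\end{abstract}

\section{The theorem}

Let $\K$ be any field and $q$ an indeterminate. All algebras are unital and
associative over $\K(q)$. Let $A=(A_{ij})_{1\le i,j\le n}$ be a symmetrizable
generalized Cartan matrix, with Kac--Moody algebra $\g=\g'(A)$. Let
$d_1,\dots,d_n$ be relatively prime positive integers with $d_iA_{ij}=d_jA_{ji}$.
Put
\[
q_i=q^{d_i},\qquad p_{ij}=q_i^{A_{ij}}=p_{ji},\qquad
[m]_i=\frac{q_i^m-q_i^{-m}}{q_i-q_i^{-1}},\qquad
\qbin{m}{r}_i=\prod_{s=1}^{r}\frac{[m-s+1]_i}{[s]_i}.
\]
For $i\ne j$ we write $N=1-A_{ij}\ge1$ and define
\[
S_{ij}(a,b)=\sum_{r=0}^{N}(-1)^r\qbin{N}{r}_i\,a^{N-r}\,b\,a^r,
\qquad
c_{ij}=\prod_{s=0}^{N-1}\bigl(1-q_i^{A_{ij}+2s}\bigr).
\]
The algebra $U_q(\g)$ has generators $E_i,F_i,K_i^{\pm1}$ $(1\le i\le n)$ and
relations
\begin{align*}
&K_iK_i^{-1}=K_i^{-1}K_i=1,\qquad K_iK_j=K_jK_i, \tag{R1, R2}\\
&K_iE_jK_i^{-1}=p_{ij}E_j, \tag{R3}\\
&K_iF_jK_i^{-1}=p_{ij}^{-1}F_j, \tag{R4}\\
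&E_iF_j-F_jE_i=\delta_{ij}\,(K_i-K_i^{-1})/(q_i-q_i^{-1}), \tag{R5}\\
&S_{ij}(E_i,E_j)=0\qquad(i\ne j), \tag{R6}\\
&S_{ij}(F_i,F_j)=0\qquad(i\ne j). \tag{R7}
\end{align*}
We abbreviate
\[
\lambda_i=q_i-q_i^{-1},\qquad \mu_i=-q_i(q_i-q_i^{-1})=1-q_i^2 .
\]
These scalars are nonzero.

\begin{theorem}[Terwilliger {\cite[Theorem 5.1]{T}}]
The algebra $U_q(\g)$ is isomorphic to the algebra with generators
$X_i^{\pm1},Y_i,Z_i$ $(1\le i\le n)$ and relations
\begin{align*}
&X_iX_i^{-1}=X_i^{-1}X_i=1,\qquad X_iX_j=X_jX_i, \tag{E1, E2}\\
&Y_iX_j-p_{ij}X_jY_i=(1-p_{ij})X_i^{-1}X_j, \tag{E3}\\
&X_iZ_j-p_{ij}Z_jX_i=(1-p_{ij})X_iX_j^{-1}, \tag{E4}\\
&Z_iY_i-q_i^2Y_iZ_i=1-q_i^2, \tag{E5}\\
&Z_iY_j-p_{ij}Y_jZ_i=(1-p_{ij})X_i^{-1}X_j^{-1}\qquad(i\ne j), \tag{E6}\\
&S_{ij}(Y_i,Y_j)=c_{ij}\,X_i^{A_{ij}-1}X_j^{-1}\qquad(i\ne j), \tag{E7}\\
&S_{ij}(Z_i,Z_j)=c_{ij}\,X_i^{A_{ij}-1}X_j^{-1}\qquad(i\ne j). \tag{E8}
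\end{align*}
An isomorphism onto $U_q(\g)$ and its inverse are given by
\begin{align}
X_i^{\pm1}&\mapsto K_i^{\pm1}, &
Y_i&\mapsto K_i^{-1}+\lambda_iF_i, &
Z_i&\mapsto K_i^{-1}+\mu_iK_i^{-1}E_i, \label{to}\\
K_i^{\pm1}&\mapsto X_i^{\pm1}, &
F_i&\mapsto \lambda_i^{-1}(Y_i-X_i^{-1}), &
E_i&\mapsto \mu_i^{-1}(X_iZ_i-1). \label{from}
\end{align}
\end{theorem}

\paragraph{Previous work.}
The case $\widehat{\mathfrak{sl}}_2$ is due to Ito and Terwilliger
\cite[Theorem 2.1]{IT}, and the case $\mathfrak{sl}_2$ to Ito, Terwilliger and
Weng \cite[Theorem 2.1]{ITW}. For general $A$, the simplest complete proof I know
in the literature is the original one in \cite{T}. It checks separately that
\eqref{to} and \eqref{from} respect the relations. To handle the Serre relations,
it expands the powers of $K_i^{-1}+\lambda_iF_i$ and of $1-X_iZ_i$, and evaluates
four triple sums of products of $q$-binomial coefficients. It then transports the
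results by antiautomorphisms of the two algebras. There is also a multiparameter
version of the theorem, due to Hu, Pei and Zhang \cite{HPZ}, whose proof I have
not been able to consult.

\paragraph{What is new.}
The contribution of this note is the proof, in Sections 2 and 3, of the theorem
in its full generality. Its core is a lemma with a four-line proof. We use it to
show that, modulo the relations involving the Cartan generators, each remaining
equitable relation is a \emph{unit multiple} of the corresponding Chevalley
relation. No power of a sum is expanded, no multiple sum occurs, no automorphism or
antiautomorphism is needed, and there is no second direction to check. We use no
coproduct, triangular decomposition or basis theorem. The only $q$-identity
required is Gauss's binomial formula, which we also prove, so the argument depends
on no cited result.

Two ingredients are standard. One is writing $S_{ij}$ as an iterated
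$q$-commutator; see for example \cite[Chapter 4]{J} or \cite[Section 3]{KL}. The
other is that the substitution $E_i\mapsto K_i^{-1}E_i$ preserves the Serre
relations; versions of this are used in \cite{T} and \cite[Section 2]{HK}. The
corollary in Section 2 is an abstract form of the well-known fact that the Serre
elements are skew-primitive, as we explain in Section 4.

\section{The lemma}

Fix $i\ne j$, write $S=S_{ij}$, and let $t$ be either $q_i$ or $q_i^{-1}$.
Gauss's binomial formula says that
\begin{equation}\label{gauss}
\sum_{r=0}^{N}(-1)^r\qbin{N}{r}_iL^{N-r}R^r
=\prod_{s=0}^{N-1}\bigl(L-t^{A_{ij}+2s}R\bigr)
\end{equation}
for commuting $L$ and $R$. To prove it, put
$G(z)=\prod_{s=0}^{N-1}(1-t^{1-N+2s}z)=\sum_r g_rz^r$. Then
$(1-t^{-N}z)\,G(tz)=(1-t^Nz)\,G(t^{-1}z)$, since the two sides have the same
factors. Comparing coefficients of $z^r$ gives $[r]_i\,g_r=-[N-r+1]_i\,g_{r-1}$.
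As $g_0=1$, this proves \eqref{gauss}.

Take $L$ and $R$ to be left and right multiplication by an element $a$ of an
algebra, and apply \eqref{gauss} to an element $b$. For either choice of $t$ we get
\begin{equation}\label{rec}
S(a,b)=b_N,\qquad\text{where}\quad b_0=b,\quad
b_{s+1}=a\,b_s-t^{A_{ij}+2s}\,b_s\,a .
\end{equation}

\begin{lemma}
Let $t\in\{q_i,q_i^{-1}\}$. If elements $a,b,x$ of an algebra satisfy $xa=t^2ax$
and $xb=t^{A_{ij}}bx$, then $S(a+x,b)=S(a,b)$.
\end{lemma}

\begin{proof}
The element $b_s$ in \eqref{rec} is a linear combination of words with one letter
$b$ and $s$ letters $a$. Hence $x\,b_s=t^{A_{ij}+2s}\,b_s\,x$, and so
\[
(a+x)\,b_s-t^{A_{ij}+2s}\,b_s\,(a+x)=b_{s+1}.
\]
Thus \eqref{rec} produces the same sequence for $(a+x,b)$ as for $(a,b)$.
\end{proof}

\begin{corollary}
Let $\varepsilon\in\{1,-1\}$. If elements $u_i,u_j,v_i,v_j$ of an algebra satisfy
$v_gu_h=p_{gh}^{\,\varepsilon}\,u_hv_g$ for $g,h\in\{i,j\}$, then
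\[
S(u_i+v_i,\;u_j+v_j)=S(u_i,u_j)+S(v_i,v_j).
\]
\end{corollary}

\begin{proof}
The Lemma with $(a,b,x)=(u_i,u_j,v_i)$ and $t=q_i^{\varepsilon}$ gives
$S(u_i+v_i,u_j)=S(u_i,u_j)$. Since $p_{ji}=p_{ij}$, it also applies with
$(a,b,x)=(v_i,v_j,u_i)$ and $t=q_i^{-\varepsilon}$, and gives
$S(u_i+v_i,v_j)=S(v_i,v_j)$. Add the two equations, using that $S$ is linear in
its second argument.
\end{proof}

\section{Proof of the theorem}

First impose only (R1), (R2) on the generators $E_i,F_i,K_i^{\pm1}$, and only
(E1), (E2) on the generators $X_i^{\pm1},Y_i,Z_i$. These relations do not involve
$E_i,F_i,Y_i,Z_i$, so \eqref{to} and \eqref{from} define homomorphisms between the
two resulting algebras. They are mutually inverse, because \eqref{from} is
\eqref{to} solved for $K_i^{\pm1},F_i,E_i$. Identify the two algebras and call the
result $P$. Writing $k_i=K_i^{-1}$, we have in $P$
\[
X_i=K_i,\qquad Y_i=k_i+\lambda_iF_i,\qquad Z_i=k_i+\mu_ik_iE_i .
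\]
We must show that (R3)--(R7) and (E3)--(E8) generate the same ideal of $P$.
Equivalently, we must show that in any quotient of $P$ the first set of relations
holds if and only if the second does. We work in such a quotient.

\paragraph{Step 1: (E3) and (E4).}
Substitution gives
\begin{align*}
Y_iX_j-p_{ij}X_jY_i-(1-p_{ij})X_i^{-1}X_j&=\lambda_i\,(F_iK_j-p_{ij}K_jF_i),\\
X_iZ_j-p_{ij}Z_jX_i-(1-p_{ij})X_iX_j^{-1}&=\mu_jk_j\,(K_iE_j-p_{ij}E_jK_i).
\end{align*}
So (E3) is equivalent to (R4), with $i$ and $j$ exchanged, and (E4) is equivalent
to (R3). We may therefore assume these four relations from now on. They say that,
for all $i$ and $j$,
\begin{equation}\label{comm}
k_iF_j=p_{ij}F_jk_i,\qquad E_ik_j=p_{ij}k_jE_i .
\end{equation}

\paragraph{Step 2: (E5) and (E6).}
Expand $Z_iY_j-p_{ij}Y_jZ_i$. The cross terms $\lambda_j(k_iF_j-p_{ij}F_jk_i)$ and
$\mu_ik_i(E_ik_j-p_{ij}k_jE_i)$ vanish by \eqref{comm}. Using \eqref{comm} once
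more, we get
\[
Z_iY_j-p_{ij}Y_jZ_i=(1-p_{ij})\,k_ik_j+\mu_i\lambda_j\,k_i\,(E_iF_j-F_jE_i).
\]
For $i\ne j$, this shows that (E6) is equivalent to (R5). For $i=j$ we have
$1-p_{ii}=\mu_i$, so (E5) becomes $k_i^2+\lambda_ik_i(E_iF_i-F_iE_i)=1$. After
multiplication on the left by $\lambda_i^{-1}K_i$, this is (R5).

\paragraph{Step 3: (E7) and (E8).}
Let $i\ne j$. Since $k_i$ and $k_j$ commute, \eqref{rec} with $t=q_i$ gives
$S_{ij}(k_i,k_j)=c_{ij}k_i^Nk_j$. This is exactly the right-hand side of (E7) and
(E8). By \eqref{comm}, the Corollary applies with $v_h=k_h$, $u_h=\lambda_hF_h$,
$\varepsilon=1$, and also with $v_h=k_h$, $u_h=\mu_hk_hE_h$, $\varepsilon=-1$. It
yields
\begin{align}
S_{ij}(Y_i,Y_j)-c_{ij}k_i^Nk_j&=\lambda_i^N\lambda_j\,S_{ij}(F_i,F_j),\label{Y}\\
S_{ij}(Z_i,Z_j)-c_{ij}k_i^Nk_j&=\mu_i^N\mu_j\,S_{ij}(k_iE_i,k_jE_j).\label{Z}
\end{align}
By \eqref{Y}, (E7) is equivalent to (R7).

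Finally, in the product $(k_iE_i)^{N-r}(k_jE_j)(k_iE_i)^r$ move all the $k$'s to
the left, using \eqref{comm}. Each pair among the $N+1$ factors contributes one
scalar. The $\binom N2$ pairs with indices $i,i$ each contribute $q_i^2$. The $N$
pairs with indices $i,j$ each contribute $p_{ij}=p_{ji}=q_i^{1-N}$, in whichever
order they occur. The product of these scalars is $q_i^{N(N-1)+N(1-N)}=1$, for
every $r$. Therefore
\[
S_{ij}(k_iE_i,k_jE_j)=k_i^Nk_j\,S_{ij}(E_i,E_j).
\]
Since $k_i^Nk_j$ is invertible, \eqref{Z} shows that (E8) is equivalent to (R6).
This proves the theorem. \qed

\section{Two remarks}

Neither remark is used in the proof.

\paragraph{The coproduct.}
Let $T$ be the algebra defined by (R1)--(R4), and let $\mathcal F$ be the free
algebra on $F_1,\dots,F_n$. In $\mathcal F\otimes T$ put
$\Delta F_h=F_h\otimes k_h+1\otimes F_h$. The Corollary with $v_h=F_h\otimes k_h$,
$u_h=1\otimes F_h$ and $\varepsilon=1$ gives
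\begin{equation}\label{cop}
S_{ij}(\Delta F_i,\Delta F_j)
=S_{ij}(F_i,F_j)\otimes k_i^Nk_j+1\otimes S_{ij}(F_i,F_j).
\end{equation}
This is the classical identity behind the existence of the coproduct of $U_q(\g)$;
compare \cite[Chapter 4]{J}. Conversely, \eqref{Y} follows from \eqref{cop} by
applying the character $F_h\mapsto\lambda_h^{-1}$ of $\mathcal F$ to the first
tensor factor, in the manner of the character construction in
\cite[Section 2]{HK}. So one could also base a proof of the theorem on
\eqref{cop}, but that would only move the calculation into the proof of
\eqref{cop}. The Lemma proves both identities directly.

\paragraph{Other ground rings.}
Formula \eqref{gauss} is an identity over $\mathbb Z[q,q^{-1}]$, and the rest of
the proof inverts no scalars other than $q$, $\lambda_i$ and $\mu_i=-q_i\lambda_i$.
Hence, with the $q$-binomial coefficients read as Laurent polynomials in $q$, the
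theorem holds over any commutative ring in which $q$ and all the $q_i^2-1$ are
units. In particular it holds over a field when $q$ is a root of unity with
$q_i^2\ne1$ for all $i$.

\end{document}
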